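\documentclass[12pt]{article}

\usepackage{latexsym,amssymb,amsmath}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sol}{\mathcal S}
\newcommand{\Bas}{\mathcal B}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}[lem]{Definition}
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newenvironment{proof}{\noindent\textbf{Proof.}}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{SQ-universality and simplicity for graphs of groups with soluble edge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that any group, finitely generated or not, which splits over a
virtually soluble subgroup of finite Pr\"ufer rank is virtually soluble or
SQ-universal. Such a group is never simple, and we determine when it is
acylindrically hyperbolic. The rank condition cannot be removed: we construct
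finitely generated simple groups that split over a free abelian group, and
over an elementary abelian $p$-group for every prime $p$. Consequently a
virtually soluble group which is finitely generated or torsion free has finite
rank exactly when no simple group splits over any of its subgroups.
\end{abstract}

\section{Introduction}
An amalgamated free product $A*_CB$ can be a finitely generated simple group.
This happens with $C$ free of infinite rank by Camm \cite{camm}, with $C$ free
of finite rank by Burger and Mozes \cite{bm}, and with $C$ infinite and locally
finite by Le Boudec \cite{leb}. At the other extreme, a group which splits over
a finite subgroup is either virtually cyclic or SQ-universal \cite{loss,amo},
meaning that each countable group embeds in one of its quotients. Minasyan and
Osin \cite{mo} obtained the same conclusion, by way of acylindrical
hyperbolicity, for any minimal action on a tree with no fixed end in which some
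segment has finite stabiliser. One would therefore like to know how large the
edge group must be before simple groups can appear.

In \cite{but15} Button characterised acylindrical hyperbolicity for finite
graphs of groups with infinite cyclic edge groups, and deduced that no finitely
generated simple group splits over $\Z$. In \cite{but17} he proved
SQ-universality for most finitely generated groups which split over $\Z$ and
are not virtually soluble. A mixed case was left open, in which for instance
the generator of $C$ is balanced in $A$ but not in $B$. Generalised
Baumslag-Solitar groups were settled by Button and Kropholler \cite{bk}.

Here we consider these questions for virtually soluble edge groups and find
that the answer depends on rank. A group has finite (Pr\"ufer) rank if there is
$r$ such that all of its finitely generated subgroups can be generated by $r$
elements. We write $\Sol$ for the class of virtually soluble groups of finite
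rank. It contains the virtually polycyclic groups, the soluble Baumslag-Solitar
groups and $\Q^n$, as well as torsion groups such as $(\Q/\Z)^n$.

Section 2 collects what we need about trees. In Section 3 we show that, under
a commutation hypothesis, the intersection of the conjugates of a group in
$\Sol$ is already attained along the prefixes of a single word. This is used in
Section 4 to prove Theorem \ref{ac}: if $G$ acts minimally and irreducibly on a
tree and just one segment has stabiliser in $\Sol$, then $G$ is acylindrically
hyperbolic exactly when some finite subtree has finite stabiliser.

Sections 5 and 6 prove Theorem \ref{sq}, which states that under the same
hypothesis $G$ is always SQ-universal, whether or not it is acylindrically
hyperbolic. Nothing is assumed about the vertex groups and $G$ need not be
finitely generated. Thus a group splitting over a member of $\Sol$ is virtually
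soluble or SQ-universal (Corollary \ref{alt}), which for the edge group $\Z$
settles the cases left in \cite{but17}. The method there was to look for a
quotient splitting over a finite group. We instead find a segment whose
stabiliser has a large centraliser, and take small cancellation relators from
this centraliser.

It follows that no finitely presented simple group splits over any abelian
subgroup, so one might expect the same for finitely generated groups. This is
false. In Section 7 we construct finitely generated simple groups $A*_CB$ where
$C$ is a countable direct sum of copies of $\Z$, or of $\Z/p\Z$ (Theorem
\ref{simple}). Our criterion for acylindrical hyperbolicity fails for these
groups too. In Section 8 we conclude that, for subgroups of a virtually soluble
group $E$ which is finitely generated or torsion free, each of our positive
results holds if and only if $E$ has finite rank. We also describe there the
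soluble groups for which this equivalence remains undecided.

\section{Irreducible actions on trees}
Trees are simplicial and actions have no inversions. If $G$ acts on $T$ and
$X\subseteq T$ then $G_X$ is the pointwise stabiliser of $X$, and stabiliser
always has this meaning unless we say otherwise. A segment $[x,y]$ is the
geodesic from a vertex $x$ to a different vertex $y$. When we say that an
element has a power with some property, the exponent is to be positive.

A subgroup $K\leq G$ is {\bf irreducible} if it has two hyperbolic elements
whose axes have bounded, possibly empty, intersection. The following facts
about irreducible $K$ are standard; see \cite{cm} and \cite[Section 4]{mo}.
\begin{itemize}
\item[(T1)] There is a unique minimal $K$-invariant subtree $T_K$. It is the
union of the axes of elements of $K$, and each of its segments lies in such an
axis. Every $K$-orbit of ends is infinite.
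\item[(T2)] A normal subgroup $N$ of $K$ either fixes $T_K$ pointwise, or is
irreducible with $T_N=T_K$.
\end{itemize}
We say that $G$ {\bf splits over} $C$ if it is an HNN extension with associated
subgroup $C$, or equals $A*_CB$ with $C\neq A,B$. The action on the Bass-Serre
tree is then minimal. It is irreducible, in which case we call the splitting
irreducible, unless the HNN extension is ascending or $[A:C]=[B:C]=2$.

\begin{defn}
An element $g$ {\bf advances} the segment $\sigma=[x,y]$ if $x,y,gx,gy$ occur
in this order along a geodesic, where $y=gx$ is allowed.
\end{defn}
\begin{lem} \label{adv}
(i) If $g_1,\ldots,g_n$ advance $\sigma=[x,y]$ then the segments
$\sigma$, $g_1\sigma$, \ldots, $g_1\cdots g_n\sigma$ occur in this order, and
with the same direction, along $[x,g_1\cdots g_ny]$. In particular an element
$g$ which advances $\sigma$ is hyperbolic, with $\sigma$ on its axis and with
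translation length $d(x,gx)$.\\
(ii) If $K$ is irreducible and $\sigma\subseteq T_K$ then $K$ is generated by
those of its elements which advance $\sigma$.
\end{lem}
\begin{proof}
Part (i) holds because $\sigma$ contains an edge, so that the path through
these segments never backtracks.

For (ii) let $K_0$ be the subgroup that these elements generate. Take $f\in K$
whose axis contains $\sigma$ and which translates from $x$ towards $y$, with
attracting and repelling ends $f^+$ and $f^-$. All large powers of $f$ advance
$\sigma$. If $k\in K$ and $kf^+\neq f^-$ then for large $n$ the line from $f^-$
to $kf^+$ runs through $f^{-n}\sigma$ and then $kf^n\sigma$, both in the
positive direction. Thus $f^nkf^n$ advances $\sigma$ and $k\in K_0$. If
$kf^+=f^-$, choose $j\in K$ with $jf^+\notin\{f^+,f^-\}$. The previous case
applies to $j$ and to $kj^{-1}$, so again $k\in K_0$.
\end{proof}

\section{Conjugates of soluble groups of finite rank}
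The class $\Sol$ is closed under subgroups and quotients. Each $U\in\Sol$ has a
finite Hirsch length $h(U)$, the sum of the torsion free ranks of the derived
factors of a soluble subgroup of finite index, and $h$ is additive over
extensions. We often use the fact that an abelian group of finite rank has only
finitely many elements of each finite order.

\begin{defn}
For $U\leq G$ let $\sqrt U$ be the set of elements of $G$ with a power in $U$.
A subgroup $V$ of $U$ is {\bf dense} in $U$ if $\sqrt V=\sqrt U$.
\end{defn}
Note that $\sqrt{U\cap V}=\sqrt U\cap\sqrt V$ for any two subgroups.

\begin{lem} \label{dense}
If $V\leq U\in\Sol$ and $h(V)=h(U)$ then $V$ is dense in $U$.
\end{lem}
\begin{proof}
After intersecting with a subgroup of finite index we may suppose that $U$ is
soluble, and we use induction on its derived length. Let $A$ be the last non
trivial term of the derived series and put $A_0=A\cap V$. Additivity gives
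$h(A_0)=h(A)$ and $h(VA/A)=h(U/A)$. So any $u\in U$ has a power $va$ with
$v\in V$ and $a\in A$, and $a$ has some finite order $n$ modulo $A_0$. The
elements of order dividing $n$ in $A/A_0$ form a finite group $A_1/A_0$
normalised by $V$. Hence $V$ has finite index in the group $VA_1$, which
contains $va$, and so $va$ has a power in $V$.
\end{proof}

For the rest of this section $S=\{s_1,\ldots,s_m\}$ is a finite subset of an
arbitrary group $G$ and $K=\langle S\rangle$. A word means a positive word in
$S$. For $U\leq G$ and a word $w$ we put
\[U[w]=\bigcap_v vUv^{-1},\]
where $v$ runs over the prefixes of $w$, including the empty word and $w$.
This contains the {\bf core} $\bigcap_{k\in K}kUk^{-1}$ of $U$, which is the
largest subgroup of $U$ normalised by $K$. We want to find $w$ for which they
are equal. For finite groups we use a variant of the Zimin words, taking $z_0$
to be empty and
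\[z_{i+1}=z_i\,(z_is_1)(z_is_2)\cdots(z_is_m)\,z_i.\]

\begin{lem} \label{zimin}
If $V\leq G$ is finite and $|V|$ has at most $r$ prime factors, counted with
multiplicity, then $V[z_r]$ is the core of $V$.
\end{lem}
\begin{proof}
The groups $V[z_i]$ form a descending chain, so $V[z_{i+1}]=V[z_i]$ for some
$i\leq r$. Put $v_0=z_i$ and $v_j=v_{j-1}z_is_j$ for $1\leq j\leq m$. Each
$v_jz_i$ is a prefix of $z_{i+1}$, so $V[z_i]\leq v_jV[z_i]v_j^{-1}$, with
equality because these groups are finite. But $v_0,\ldots,v_m$ generate $K$.
Thus $V[z_i]$ is the core, and hence so is $V[z_r]$.
\end{proof}

\begin{prop} \label{word}
Suppose that $U\leq G$ is in $\Sol$ and that each element of $U$ has a power
which centralises $K$. Then $U[w]$ is the core of $U$ for some word $w$.
\end{prop}
\begin{proof}
First let $U$ be abelian of rank $r$. Its core is normal in $\langle U,K\rangle$
and contains a power of each element of $U$. On factoring it out, we may assume
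that $U$ is a torsion group with trivial core. For each prime $p$ the group
$V=\{u\in U:u^p=1\}$ has order dividing $p^r$, so $V[z_r]$ is trivial by Lemma
\ref{zimin}. Any element of order $p$ in $U[z_r]$ would lie in $V[z_r]$, hence
$U[z_r]$ is trivial as required.

In general we use induction on the least derived length $d$ of a soluble
subgroup of finite index in $U$. If $d=0$ then Lemma \ref{zimin} applies.
Otherwise take such a subgroup which is normal in $U$ and let $A$ be the last
non trivial term of its derived series. By the abelian case there is a word $w$
such that $B=A[w]$ is normalised by $K$. Moreover $B$ is normal in $U[w]$ and
$U[w]/B$ embeds in a finite direct power of $U/A$, so it is a group in $\Sol$
with a smaller value of $d$.

Apply the inductive hypothesis to $U[w]/B\leq N_G(B)/B$, using the generating
set $S'=\{w,ws_1,\ldots,ws_m\}$ of $K$. We obtain a word $w'$ in $S'$ such that
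\[W=\bigcap_v vU[w]v^{-1}\]
is normalised by $K$, where $v$ runs over the prefixes of $w'$ as a word in
$S'$. Thus $W$ lies in the core of $U$. Every member of $S'$ begins with $w$,
so on rewriting in terms of $S$ each of these words $vw$ is a prefix of $w'w$.
Therefore $U[w'w]\leq W$ and $U[w'w]$ is the core.
\end{proof}

\section{Acylindrical hyperbolicity}
In this section and the next we make the following assumption.
\begin{itemize}
\item[(H)] The group $G$ acts minimally and irreducibly on the tree $T$, and
some segment of $T$ has stabiliser in $\Sol$.
\end{itemize}
For instance it holds for a graph of groups whose Bass-Serre action is minimal
and irreducible as soon as one edge group is in $\Sol$. Among the segments with
stabiliser in $\Sol$ we fix one, $\sigma=[x,y]$, for which $U=G_\sigma$ has
least Hirsch length. For cyclic stabilisers the next lemma corresponds to
\cite[Lemma 2.1]{nb}.

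\begin{lem} \label{comm}
(i) If $\tau$ is a segment containing $\sigma$ then $G_\tau$ is dense in $U$.\\
(ii) The set $\sqrt U$ is invariant under conjugation by $G$.\\
(iii) If $X$ is a finite subtree then each element of $U$ has a power in $G_X$.
\end{lem}
\begin{proof}
Part (i) follows from the choice of $\sigma$ and Lemma \ref{dense}. If $g$
advances $\sigma$ then $U\cap gUg^{-1}$ is the stabiliser of $[x,gy]$. It thus
has Hirsch length $h(U)$ and is dense in both $U$ and $gUg^{-1}$, so
$g\sqrt Ug^{-1}=\sqrt U$. Now (ii) follows from Lemma \ref{adv} (ii). By
minimality $X$ lies in the convex hull of finitely many translates of $\sigma$,
and so (ii) implies (iii).
\end{proof}

\begin{defn}
We let $G^0$ be the set of $g\in G$ such that every element of $U$,
equivalently of $\sqrt U$, has a power commuting with $g$.
\end{defn}
This is a subgroup of $G$, and it is normal by Lemma \ref{comm} (ii). When $U$
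is infinite cyclic it is the kernel of the modular homomorphism used in
\cite{but15}.

\begin{prop} \label{stable}
If $K\leq G^0$ is finitely generated and irreducible with $\sigma\subseteq T_K$
then there is a segment $\tau$ with $\sigma\subseteq\tau\subseteq T_K$ and
$G_\tau=G_{T_K}$.
\end{prop}
\begin{proof}
By Lemma \ref{adv} (ii) there is a finite generating set $S$ for $K$ whose
members all advance $\sigma$. Each element of $U$ has a power commuting with
all of $S$, so Proposition \ref{word} gives a word $w$ such that $K$ normalises
$U[w]$. By Lemma \ref{adv} (i) we have $U[w]=G_\tau$ for $\tau=[x,wy]$. The
fixed subtree of $G_\tau$ is therefore $K$-invariant, so it contains $T_K$.
\end{proof}

We now quote three results. By \cite[Theorem 2.1]{mo}, a group acting minimally
on a tree with no fixed end, and with some segment having finite stabiliser, is
virtually cyclic or acylindrically hyperbolic. By \cite[Corollary 1.5]{os}, if
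$G$ is acylindrically hyperbolic then so is any subgroup $V$ which is
$s$-normal, meaning that $V\cap gVg^{-1}$ is infinite for all $g\in G$. By
\cite[Theorem 8.1]{dgo} and \cite[Theorem 1.2]{os}, acylindrically hyperbolic
groups are SQ-universal, so they are neither virtually soluble nor simple.

\begin{thm} \label{ac}
Under assumption (H) the following are equivalent.\\
(i) $G$ is acylindrically hyperbolic.\\
(ii) Some finite subtree of $T$ has finite stabiliser.\\
(iii) Some segment of $T$ has finite stabiliser.
\end{thm}
\begin{proof}
If (ii) fails then the virtually soluble subgroup $U$ is $s$-normal, so (i)
fails. An irreducible group is not virtually cyclic, so (iii) implies (i).
Finally suppose that the finite subtree $X$ has finite stabiliser. Then $U$ is
a torsion group by Lemma \ref{comm} (iii), whence $G^0=G$. Using (T1), choose a
finitely generated irreducible $K\leq G$ with $X\cup\sigma\subseteq T_K$.
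Proposition \ref{stable} gives a segment $\tau$ with $G_\tau=G_{T_K}\leq G_X$.
\end{proof}

For infinite cyclic edge groups, (ii) fails exactly when at every vertex the
stabilisers of the incident edges are all commensurable. This is the condition
in \cite[Theorem 4.2]{but15}. For splittings we obtain the following, in which
the improvement on \cite{mo} is that any finite number of conjugates may be
used rather than two.

\begin{co} \label{acco}
A group $G$ with an irreducible splitting over $C\in\Sol$ is acylindrically
hyperbolic if and only if finitely many conjugates of $C$ have finite
intersection. If $C$ is virtually torsion free then this fails exactly when
some element of infinite order has a power in each conjugate of $C$.
\end{co}
\begin{proof}
The first statement is Theorem \ref{ac}. An element as in the second statement
makes all these intersections infinite. Conversely if they are all infinite
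then $U$ is infinite and virtually torsion free, so it has an element of
infinite order, to which we apply Lemma \ref{comm} (iii).
\end{proof}

\section{Centralisers of segment stabilisers}
When no segment has finite stabiliser, our substitute will be a segment whose
stabiliser commutes with an irreducible subgroup. We keep assumption (H) and
the notation $\sigma$, $U$, $G^0$.

\begin{lem} \label{nontriv}
If the action on $T$ is faithful then $G^0$ is irreducible and $T_{G^0}=T$.
\end{lem}
\begin{proof}
By (T2) we need only show that $G^0$ is non trivial. Let $d$ be the least
derived length of a dense soluble subgroup of $U$. If $d=0$ then $U$ is a
torsion group and $G^0=G$. Otherwise, among the dense subgroups $U_0$ of
derived length $d$, choose one for which the non trivial abelian group
$A=U_0^{(d-1)}$ has least Hirsch length.

Take $g\in G$ and put $B=gAg^{-1}$, $M=A\cap B$ and $U_1=U_0\cap gU_0g^{-1}$.
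By Lemma \ref{comm} (ii) the group $U_1$ is dense in $U$, so it has derived
length $d$. As $U_1^{(d-1)}\leq M$, our choice of $U_0$ gives
$h(M)=h(A)=h(B)$. Thus $A/M$ and $B/M$ are abelian torsion groups of finite
rank, and $U_1$ acts on them by conjugation with finite orbits.

Let $a\in A$ and $b\in B$. Any element of $U$ now has a power $v\in U_1$ with
$vav^{-1}\in aM$ and $vbv^{-1}\in bM$. Since $M$ is central in
$\langle A,B\rangle$, this power commutes with $[a,b]$, so $[a,b]\in G^0$.
If $G^0$ were trivial then $A$ would commute with all of its conjugates, and
its normal closure would be a non trivial abelian normal subgroup of $G$. This
contradicts (T2).
\end{proof}

\begin{lem} \label{auts}
Suppose that $D\in\Sol$ has no non trivial finite normal subgroup. If $\alpha$
and $\beta$ are automorphisms of $D$, each of which fixes a power of every
element, then $\alpha\beta=\beta\alpha$.
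\end{lem}
\begin{proof}
A nilpotent normal subgroup of $D$ is torsion free, for otherwise the centre of
its torsion subgroup would contain a non trivial finite characteristic
subgroup. Let $F$ be the Fitting subgroup of $D$, which is the directed union
of the nilpotent normal subgroups. Roots are unique in torsion free nilpotent
groups, hence in $F$, and so $\alpha$ and $\beta$ fix $F$ pointwise.

We claim that $Z=C_D(F)$ lies in $F$. Let $Z_0$ be the intersection of $Z$ with
a soluble normal subgroup of finite index in $D$. If $Z_0$ were not abelian,
let $P$ be the last non abelian term of its derived series. Then $[P,P]$ lies
in $F$ and so is central in $P$. This makes $P$ nilpotent, so $P\leq F\cap Z$
is abelian, which is absurd. Thus $Z_0$ is abelian, lies in $F$ and is central
in $Z$. By Schur's theorem $[Z,Z]$ is finite and therefore trivial. So $Z$ is
abelian and the claim follows.

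For $u\in D$ the elements $u$, $\alpha(u)$ and $\beta(u)$ act on $F$ in the
same way by conjugation. Hence $\alpha(u)=uz$ and $\beta(u)=uz'$ with
$z,z'\in Z$, giving $\alpha\beta(u)=uzz'=uz'z=\beta\alpha(u)$.
\end{proof}

\begin{thm} \label{cent}
If (H) holds and the action is faithful then there are an irreducible subgroup
$L\leq G$ and a segment $\tau\subseteq T_L$ such that $L$ centralises $G_\tau$.
\end{thm}
\begin{proof}
By Lemma \ref{nontriv} and (T1) there is a finitely generated irreducible
$K\leq G^0$ with $\sigma\subseteq T_K$. Take $\tau$ as in Proposition
\ref{stable} and put $D=G_\tau=G_{T_K}$. This is a dense subgroup of $U$ which
is normalised by $K$.

If $D$ has no non trivial finite normal subgroup then $L=[K,K]$ centralises $D$
by Lemma \ref{auts}. Hyperbolic elements with different axes do not commute on
$T_K$, so $L$ acts non trivially there and we are done by (T2).

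Otherwise let $E$ be a non trivial finite normal subgroup of $D$. Its
centraliser has finite index in $D$, so $E\leq G^0$. The action is faithful and
$T_{G^0}=T$, so we can choose a finitely generated $K'\leq G^0$, containing $K$
and $E$, such that each non trivial element of $E$ moves a vertex of $T_{K'}$.
By Proposition \ref{stable} the group $D'=G_{T_{K'}}$ is the stabiliser of a
segment $\tau'\subseteq T_{K'}$. Now $D'$ normalises $E$ because $D'\leq D$,
and $E$ normalises $D'$ because $E\leq K'$. Therefore
\[[E,D']\leq E\cap D'=\{1\}.\]
Thus the centraliser $L$ of $D'$ in $K'$ is a normal subgroup of $K'$
containing $E$. By (T2) it is irreducible with $T_L=T_{K'}$, and so $L$ and
$\tau'$ are as required.
\end{proof}

\section{SQ-universality}
We use the geometric small cancellation theory of Gromov and Delzant, in a form
due to Coulon which does not require the action to be proper; compare also the
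very rotating families of \cite{dgo}.

\begin{thm} \label{sc}
(\cite{cou} Section 5.1, Small Cancellation Theorem, part (iv))
For each $\Delta>0$ there is $\lambda>0$ with the following property. Let $G$
act on a tree and let $Y$ be a subtree with setwise stabiliser $E$, such that
$Y\cap gY$ has diameter at most $\Delta$ for all $g\in G\setminus E$. Let $N$
be a normal subgroup of $E$ whose non trivial elements have translation length
at least $\lambda$. Then $E/N$ embeds in the quotient of $G$ by the normal
closure of $N$.
\end{thm}
This is the quoted theorem applied, after rescaling, to the family of pairs
$(gNg^{-1},gY)$. Here a tree is $\delta$-hyperbolic for every $\delta>0$ and
its subtrees are strongly quasiconvex.

Our task is to produce $Y$. The words used below are of the kind introduced by
Bestvina and Fujiwara \cite{bf}, and related constructions on trees appear in
\cite{cgn}. What the last section adds is that the stabiliser of $Y$ will
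normalise every normal subgroup of the free group we build. This corresponds to
the rigidity asked of a single relator by Cantat and Lamy \cite{cl}.

\begin{prop} \label{free}
Let $G$ act on a tree $T$. Suppose that $L\leq G$ is irreducible and
centralises $D=G_\tau$ for some segment $\tau\subseteq T_L$. Then there are a
free subgroup $H\leq L$ with basis $h_1,h_2$, a subtree $Y$ and $\Delta>0$ such
that:\\
(i) The translation length of each element of $H$ is at least its cyclically
reduced length.\\
(ii) The setwise stabiliser of $Y$ is $HD=H\times D$, and $Y\cap gY$ has
diameter at most $\Delta$ for all $g\notin HD$.
\end{prop}
\begin{proof}
Write $\tau=[x,y]$ and let $|\tau|$ be its length. The fixed subtree of $D$ is
$L$-invariant, so $D$ fixes $T_L$ pointwise.

We first find six axes with bounded overlaps. By Lemma \ref{adv} (ii) there are
$a_0,b_0\in L$ which advance $\tau$ and have different axes. Then $a=a_0b_0$
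and $b=b_0a_0$ advance $\tau$ and have the same translation length $\ell$. Also
$a\tau\neq b\tau$, as otherwise $b^{-1}a\in D$ and $a_0,b_0$ would commute on
$T_L$. It follows from Lemma \ref{adv} (i) that the $2^n$ segments
$\gamma_u=[x,uy]$, where $u$ is a positive word of length $n$ in $a$ and $b$,
are distinct. They even lie in distinct $G$-orbits of oriented segments,
because an element taking one to another fixes $\tau$ and hence fixes $T_L$.

The axis of $u$ contains $2n\ell$ orbits under $\langle u\rangle$ of oriented
segments of any given length. So it contains a translate of $\gamma_{u'}$ for
at most $2n\ell$ of our words $u'$. Fix $n$ with $30\cdot 2n\ell<2^n$. On
counting sextuples we find words $u_1,\ldots,u_6$ such that for $i\neq j$ no
translate of $\gamma_{u_i}$ lies in the axis of $u_j$. Every segment of length
$\beta=2n\ell+|\tau|$ in the axis of $u_i$ contains a translate of
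$\gamma_{u_i}$, so we have:
\begin{itemize}
\item[$(*)$] If $i\neq j$ then a $G$-translate of the axis of $u_i$ and a
$G$-translate of the axis of $u_j$ have no common segment of length $\beta$.
\end{itemize}

Next we define $Y$. Choose $k$ with $m=kn\ell\geq 10\beta$ and put
\[h_1=u_1^ku_2^ku_3^k,\qquad h_2=u_4^ku_5^ku_6^k,\qquad
H=\langle h_1,h_2\rangle.\]
Let $Y\subseteq T_L$ be the union of the $H$-translates of $[x,h_1x]$ and
$[x,h_2x]$. Divide each of these two segments into three {\it blocks} of length
$m$, coloured in order $1,2,3$ and $4,5,6$, and do the same for their
$H$-translates. A block of colour $i$ lies in a translate of the axis of $u_i$.

The four segments $[x,h_i^{\pm1}x]$ begin with blocks of four different
colours, so any two overlap in length less than $\beta$. Take the Cayley tree
of the abstract free group on $h_1,h_2$, with edges of length $3m$, and fold
these short overlaps at each vertex. The folded tree maps onto $Y$ by a locally
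injective map, which is therefore an isomorphism. So $H$ is free on $h_1,h_2$
and (i) holds. We also see that any segment in $Y$ is a concatenation of
{\it runs}, each contained in one block, where consecutive runs have different
colours and every run except the first and last has length more than $m-\beta$.

Identify $[x,h_1x]$ with the interval $[0,3m]$. Let $I=[m,2m]$ be its middle
block and let $J=[m-3\beta,2m+3\beta]$. We claim that if $g\in G$ and
$gJ\subseteq Y$ then $g\in HD$.

By $(*)$, any run of $gI$ whose colour is not 2 has length less than $\beta$,
so it is first or last. Thus $gI$ has exactly one run of colour 2. On
multiplying $g$ on the left by an element of $H$ we may assume that this run
lies in $I$. Then $gJ$ is within distance $4\beta$ of $I$. As $Y$ does not
branch within distance $m-\beta$ of $I$, we have $gJ\subseteq[0,3m]$. So $g$
acts on $J$ by $t\mapsto t+s$ or by $t\mapsto 3m-t+s$, where $|s|<\beta$.

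Consider $P=[m-2\beta,m-\beta]$, which lies in the block of colour 1. A
reflection would carry $P$ into the block of colour 3, contrary to $(*)$. If we
have a translation with $s\neq0$ then $g$ or $g^{-1}$ acts on
$[m-2\beta,2m+2\beta]$ by $t\mapsto t+|s|$. A power of this element carries $P$
into $I$, again contrary to $(*)$. Thus $g$ fixes $J$, which contains
$u_1^k\tau$, and so $g\in u_1^kDu_1^{-k}=D$. This proves the claim.

The same holds for the corresponding subsegment $J'$ of $[x,h_2x]$. Every
segment of length $6m$ in $Y$ contains an $H$-translate of $J$ or $J'$, so if
$Y\cap gY$ has diameter at least $6m$ then $g\in HD$. Finally $D$ fixes $Y$
and commutes with $H$, and $H\cap D$ is trivial by (i). This gives (ii) with
$\Delta=6m$.
\end{proof}

\begin{thm} \label{sq}
Suppose that a group $G$ acts irreducibly on a tree, and that the stabiliser of
some segment of the minimal subtree is virtually soluble of finite rank. Then
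$G$ is SQ-universal.
\end{thm}
\begin{proof}
It is enough to find an SQ-universal quotient, so we may assume that the action
is minimal and faithful. Theorem \ref{cent} and Proposition \ref{free} then
provide $H$, $D$, $Y$ and $\Delta$. Take $\lambda$ as in Theorem \ref{sc}.

By \cite{hnn} a given countable group embeds in a countable perfect group
$\Gamma$, which in turn embeds in a 2-generator group $H/N_0$. The derived
series of $H$ has trivial intersection, so for large $k$ every non trivial
element of $H^{(k)}$ has cyclically reduced length, and hence translation
length, at least $\lambda$. Put $N=N_0\cap H^{(k)}$. As $\Gamma$ is perfect,
\[\Gamma\leq H^{(k)}N_0/N_0\cong H^{(k)}/N\leq (H\times D)/N,\]
where $N$ is normal in $H\times D$ because $D$ centralises $H$. By Theorem
\ref{sc} the last group embeds in a quotient of $G$.
\end{proof}

\begin{co} \label{alt}
A group $G$ which splits over a virtually soluble subgroup $C$ of finite rank
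is SQ-universal if the splitting is irreducible, and is virtually soluble
otherwise. In neither case is $G$ simple.
\end{co}
\begin{proof}
In the irreducible case we use Theorem \ref{sq}. Its proof gives a proper non
trivial quotient of $G$, because $N$ is non trivial whenever $\Gamma$ is not
free.

If $G=A*_CB$ with both indices 2 then $C$ is normal with infinite dihedral
quotient, so $G$ is virtually soluble and not simple. If $G$ is an ascending
HNN extension then it maps onto $\Z$ with kernel the union of a chain
$C_1\leq C_2\leq\ldots$ of copies of $C$. Let $R_i$ be the largest soluble
normal subgroup of $C_i$. These have a common finite index $k$ and a common
derived length. As $R_{i+1}\cap C_i$ is soluble and normal of index at most $k$
in $C_i$, it equals $R_i$. So the union of the $R_i$ is a soluble normal
subgroup of $G$ with virtually cyclic quotient.
\end{proof}

When $C=\Z$ the virtually soluble cases are listed in \cite[Section 3]{but17}.
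They are the soluble Baumslag-Solitar groups and five more virtually abelian
groups. Every other group which splits over $\Z$ is thus SQ-universal.

For finitely presented groups the hypothesis need only hold locally.
\begin{co} \label{fp}
Suppose that $G$ is finitely presented and splits over a group $C$ whose
finitely generated subgroups lie in $\Sol$, for instance any abelian or locally
nilpotent group. Then $G$ is not simple, and it is SQ-universal if the
splitting is irreducible.
\end{co}
\begin{proof}
If the splitting is not irreducible then $G$ maps onto $\Z$ or the infinite
dihedral group, so suppose that it is. The group $G=A*_CB$ is the direct limit
of the groups $G'=A'*_{C'}B'$, where $A'\leq A$, $B'\leq B$ and
$C'\leq A'\cap B'$ are finitely generated. As $G$ is finitely presented, one of
the maps $G'\rightarrow G$ has a section. So $G$ acts on the Bass-Serre tree
$T'$ of $G'$ with edge stabilisers in $\Sol$, and $T'$ maps equivariantly to
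the original tree $T$. A free subgroup of rank 2 which acts freely on $T$ acts
freely on $T'$. Hence the action on $T'$ is irreducible and we conclude as
before. The argument for HNN extensions is the same.
\end{proof}

\section{Simple groups that split over abelian groups}
Fix a prime $p$ and let $R$ be either $\Z$ or $\Z/p\Z$. We will build a simple
amalgam whose edge group $C$ is a free $R$-module. To prevent the commutation
found in Section 5, we want each element $a\notin C$ of a vertex group to
conjugate many elements of $C$ to different elements of $C$. This is impossible
if $a\in\langle C,a^{-1}Ca\rangle$, because that subgroup centralises
$C\cap a^{-1}Ca$. But we also need $C$ to normally generate the vertex group.
In a finite group these demands conflict, by Wielandt's criterion for
subnormality \cite{wie}, so we begin with an infinite group that meets both.

\begin{lem} \label{base}
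There is a finitely generated group $Q$ with no non trivial finite quotient,
which is the normal closure of an element $s$ of order $p$, such that
$q\notin\langle s,q^{-1}sq\rangle$ whenever $q\in Q\setminus\langle s\rangle$.
\end{lem}
\begin{proof}
Let $P=\langle s\rangle*\langle x\rangle$ with $s$ of order $p$ and $x$ of
infinite order, and put $w=sxsxs^{-1}$. For $k\neq0$ the normal form of $w^k$
begins and ends in $\langle s\rangle$, so $x$ and $w$ freely generate a
subgroup $F$. Embed $F$ in a finitely generated simple group $S$, such as
Thompson's group $V$, and put $Q=P*_FS$. A finite quotient of $Q$ kills $S$,
hence $x$ and $w$, hence $s$. Killing $s$ kills the non trivial element
$wx^{-2}$ of $S$, and so all of $Q$.

No non trivial element of $\langle s\rangle$ fixes an edge in the Bass-Serre
tree of $Q$, or in that of $P$. The elements $s$ and $q^{-1}sq$ fix different
vertices of the first tree if $q\notin P$, and of the second if
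$q\in P\setminus\langle s\rangle$. By ping-pong they generate the free product
$\langle s\rangle*\langle q^{-1}sq\rangle$. They are not conjugate in this
group, so it does not contain $q$.
\end{proof}

\begin{defn}
Let $C$ be an abelian subgroup of a countable group $A$. An $A$-set $X$ is
{\bf admissible} if it is transitive and each element of $C$ acts as a
permutation of $p$-power order. It {\bf detects} $a\in A$ if there is $x\in X$
such that $x$ and $ax$ are distinct and are both fixed by $C$. The pair $(A,C)$
is {\bf good} if every $a\in A\setminus C$ is detected by an admissible set.
\end{defn}

\begin{lem} \label{step}
Let $(A,C)$ be good and let $X$ be admissible. Let $W$ be the submodule of
$C$-fixed vectors in the permutation module $R[X]$, and put
\[A'=R[X]\rtimes A,\qquad C'=W\times C.\]
Then $(A',C')$ is good and $C'\cap A=C$. Moreover $W$ is a free $R$-module, with
basis the sums of the finite $C$-orbits in $X$.
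\end{lem}
\begin{proof}
Only goodness needs proof. Take $a'=va\notin C'$ with $v\in R[X]$ and $a\in A$.
If $a\notin C$ then an admissible $A$-set detecting $a$ becomes, through the
retraction $A'\rightarrow A$, an admissible $A'$-set detecting $a'$.

So suppose that $a\in C$ and $v\notin W$. The $R$-module $R[X]/W$ is free, so
there is $k$ with $v\notin W+p^kR[X]$. We use bars for images in the quotient
\[\overline{A'}=\bigl(R[X]/p^kR[X]\bigr)\rtimes\overline A,\]
where $\overline A$ is the permutation group induced by $A$ on $X$. Then
$\overline C$ and $\overline{C'}$ are abelian $p$-groups. Let $I$ be the
augmentation ideal of $\Z[\overline C]$ and consider the subgroup
\[J=(\overline W+I\overline v)\rtimes\overline C.\]
It contains both $\overline{C'}$ and
$\overline v^{\,-1}\overline{C'}\,\overline v$.

If $\overline v\in J$ then $\overline v\equiv\xi\overline v$ modulo
$\overline W$ for some $\xi\in I$, and so $\overline v\equiv\xi^n\overline v$
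for all $n$. But $\xi$ lies in the augmentation ideal of a finite $p$-group,
which is nilpotent modulo $p^k$. This would give $\overline v\in\overline W$,
contrary to the choice of $k$. Hence $J$ and $a'J=\overline vJ$ are distinct
points of the admissible $A'$-set $\overline{A'}/J$, and $C'$ fixes both.
\end{proof}

\begin{prop} \label{vertex}
There is a countable group $A$ with a subgroup $C$ of infinite index, which is
a free $R$-module on an infinite basis $\Bas$, such that:\\
(i) $A$ is the normal closure of $C$.\\
(ii) $A=\langle A_1,C\rangle$, where $A_1$ is finitely generated and
$A_1\cap\Bas$ is infinite.\\
(iii) For each $a\in A\setminus C$ there are infinitely many disjoint pairs
$\{x,x'\}$ of distinct elements of $\Bas$ with $axa^{-1}=x'$.\\
(iv) There is $c\in\Bas$ such that every element of $C$ which is central in $A$
lies in $\langle c\rangle$.
\end{prop}
\begin{proof}
Take $Q$ and $s$ from Lemma \ref{base}, noting that $Q$ is perfect. Let $z$
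generate a cyclic group isomorphic to $R$ and put
\[A_0=Q\times\langle z\rangle,\qquad c=sz,\qquad C_0=\langle c\rangle\cong R.\]
Killing $c$ makes $s$ central, so the image of $Q$ is cyclic and therefore
trivial, as then is the image of $z$. Thus $c$ normally generates $A_0$.

As $c^p$ is central, $A_0/J$ is admissible for every subgroup $J\geq C_0$.
Given $a=qz^i\notin C_0$, put $J=\langle c,a^{-1}ca\rangle$. If
$q\in\langle s\rangle$ then $J=C_0$, and if not then we can project to $Q$ and
use Lemma \ref{base}. Either way $a\notin J$, so $A_0/J$ detects $a$. Hence
$(A_0,C_0)$ is good.

We now apply Lemma \ref{step} repeatedly, obtaining good pairs
\[A_{n+1}=R[X_n]\rtimes A_n,\qquad C_{n+1}=W_n\times C_n.\]
We start with $X_0=A_0/C_0$. For $n\geq1$ we take an admissible $X_n$ detecting
an element $a_n\in A_n\setminus C_n$. The groups are countable and
$C_n\cap A_m=C_m$ for $m\leq n$, so by a diagonal enumeration we can arrange
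that each element of each $A_m\setminus C_m$ occurs as $a_n$ infinitely often.
Let $A=\bigcup A_n$ and $C=\bigcup C_n$. Let $\Bas$ consist of $c$ and the
orbit sum bases of all the $W_n$. As $C\cap A_0=C_0$, the index of $C$ is
infinite.

The points of $X_n$ fixed by $C_n$ belong to $\Bas$, which gives (iii). Each
$X_n$ is transitive and has such a point, so $A_{n+1}$ is generated by $A_n$
and one element of $C_{n+1}$. Thus $A_n$ is finitely generated and equals
$\langle Q,C_n\rangle$, and (i) follows. If $X_n$ were finite then $Q$ would
act trivially on it, so a point fixed by $C_n$ would be fixed by $A_n$. But
$X_n$ is transitive with more than one point, so it must be infinite. In
particular $X_0$ is a union of infinitely many finite $C_0$-orbits, giving
(ii). It also follows that $A_n$ fixes no non zero vector of $R[X_n]$. So no
element of $C_{n+1}\setminus C_n$ is central, and (iv) holds.
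\end{proof}

As in Camm's construction \cite{camm}, simplicity will come from twisting the
identification between the two copies of the amalgamated subgroup.

\begin{thm} \label{simple}
Let $C$ be a direct sum of countably infinitely many copies of $\Z$, or of
$\Z/p\Z$. Then there is a finitely generated simple group with an irreducible
splitting $A*_CB$.
\end{thm}
\begin{proof}
Take $A$, $C$, $\Bas$, $A_1$ and $c$ from Proposition \ref{vertex}, and denote
a second copy of each with a hat. We will choose an isomorphism
$\theta:C\rightarrow\hat C$ and let $G$ be the amalgam of $A$ and $B=\hat A$ in
which each $u\in C$ is identified with $\theta(u)$.

Call an isomorphism between the span of a finite subset of $\Bas$ and the span
of a finite subset of $\hat\Bas$ a {\it partial map}. Basis elements outside
these two finite sets are {\it unused}. A partial map can be extended by
matching finitely many unused elements of $\Bas$ bijectively with unused
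elements of $\hat\Bas$. We still get a partial map if one of the new images is
then multiplied by an element of the old range.

Start with the partial map sending $c$ to a basis element other than $\hat c$.
We extend it successively so as to carry out each of the following countably
many tasks, and let $\theta$ be the union.

(a) For each element of $\Bas$ or $\hat\Bas$, put it into the domain or range
if it is not already there, by matching it with an unused element.

(b) For each $t\in\Bas$, first put $t$ into the domain. Then choose unused
$x\in A_1\cap\Bas$ and $y\in\hat A_1\cap\hat\Bas$ and set
$\theta(x)=y\,\theta(t)$.

(c) For each $t\in\Bas$ and each sequence $a_1,b_1,\ldots,a_k,b_k$, where
$k\geq1$, $a_i\in A\setminus C$ and $b_i\in\hat A\setminus\hat C$, first put $t$
into the domain. Then use Proposition \ref{vertex} (iii) to choose $2k$
distinct unused elements $x_i,x_i'\in\Bas$ and $2k$ distinct unused elements
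$y_i,y_i'\in\hat\Bas$ with
\[a_ix_ia_i^{-1}=x_i',\qquad b_iy_ib_i^{-1}=y_i'\qquad(1\leq i\leq k),\]
and set
\[\theta(x_i)=y_i'\ \ (1\leq i\leq k),\qquad
\theta(x_i')=y_{i-1}\ \ (2\leq i\leq k),\qquad
\theta(x_1')=y_k\,\theta(t).\]

By (a), $\theta$ is an isomorphism from $C$ onto $\hat C$. The splitting of $G$
is irreducible as $C$ has infinite index in $A$. By (b), each $t\in\Bas$ is
equal in $G$ to an element $y^{-1}x$ of $\langle A_1,\hat A_1\rangle$. This
finitely generated subgroup therefore contains $C$, and so it is $G$ by
Proposition \ref{vertex} (ii).

Let $N$ be a normal subgroup of $G$. If $N$ acts non trivially on the
Bass-Serre tree then by (T2) it contains a hyperbolic element, which after
conjugation has the form $g=a_1b_1\cdots a_kb_k$ as in (c). Take any $t\in\Bas$
and the elements chosen for this sequence and this $t$. In $G$, conjugation by
$b_i$ sends $y_i$ to $y_i'=x_i$. Conjugation by $a_i$ sends this on to $x_i'$,
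which is $y_{i-1}$ if $i>1$ and is $y_kt$ if $i=1$. Consequently
\[gy_kg^{-1}=y_kt,\]
so $t\in N$. Thus $C\leq N$, and $N=G$ by Proposition \ref{vertex} (i).

If $N$ acts trivially then it lies in every conjugate of $C$. These conjugates
are abelian and generate $G$, so $N$ is central. By Proposition \ref{vertex}
(iv) we have $N\leq\langle c\rangle$ and $\theta(N)\leq\langle\hat c\rangle$.
Our choice of $\theta(c)$ now forces $N$ to be trivial.
\end{proof}

\begin{co} \label{fail}
In the group $G$ of Theorem \ref{simple}, finitely many conjugates of the
abelian edge group $C$ have trivial intersection, yet $G$ is not acylindrically
hyperbolic. Also $G$ is not finitely presented.
\end{co}
\begin{proof}
Finitely many conjugates of $C$ generate $G$, and their intersection is central
and so trivial. The other statements follow from simplicity and Corollary
\ref{fp}.
\end{proof}

\section{Finite rank is the exact condition}
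We can now combine the positive and negative results. Below, a subgroup of $E$
means any group which embeds in $E$.

\begin{thm} \label{exact}
Let $E$ be a virtually soluble group. Suppose that $E$ is finitely generated,
or that only finitely many primes occur as orders of its elements (for instance
$E$ is torsion free). Then the following are equivalent.\\
(i) $E$ has finite rank.\\
(ii) Every group which splits over a subgroup of $E$ is virtually soluble or
SQ-universal.\\
(iii) No simple group splits over a subgroup of $E$.\\
(iv) No finitely generated simple group splits over a subgroup of $E$.\\
(v) A group with an irreducible splitting over a subgroup $C$ of $E$ is
acylindrically hyperbolic if and only if finitely many conjugates of $C$ have
finite intersection.
\end{thm}
\begin{proof}
By Corollaries \ref{acco} and \ref{alt}, (i) implies all of the others. The
groups in Theorem \ref{simple} are neither virtually soluble nor SQ-universal,
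as they are infinite, countable and simple. So by that theorem and Corollary
\ref{fail}, each of (ii) to (v) implies that $E$ contains no infinite direct
sum of copies of $\Z$, or of $\Z/p\Z$ for any $p$. In other words every abelian
subgroup of $E$ has finite torsion free rank, and finitely many elements of
each prime order.

To deduce (i) we may pass to a subgroup of finite index and assume that $E$ is
soluble. If only finitely many primes occur then every abelian subgroup has
finite rank, and Kargapolov \cite{kar} proved that a soluble group with this
property has finite rank. In general, Baer and Heineken \cite{bh} proved that a
soluble group whose abelian subgroups are as in the previous paragraph has no
infinite elementary abelian section. Robinson \cite{rob} proved that a finitely
generated soluble group with no such section is minimax, and so has finite
rank.
\end{proof}

The proof gives the equivalence for every virtually soluble group, apart from
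those of infinite rank which contain none of the edge groups in Theorem
\ref{simple}. The basic example is $\bigoplus_p(\Z/p\Z)^{r_p}$ with the $r_p$
finite but unbounded. We have not decided this case, because Lemma \ref{step}
works with one prime at a time. Also, although Theorem \ref{simple} provides a
simple group splitting over the base group of $\Z\wr\Z$, we do not know whether
a simple group can split over $\Z\wr\Z$ itself, or over any finitely generated
soluble group.

\end{document}
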